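\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\CLL}{\overline{\mathcal L}}
\newcommand{\CMM}{\overline{\mathcal M}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\mathrm{ord}}
\renewcommand{\div}{\mathrm{div}}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the arithmetic Hodge index theorem for adelic line bundles}
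\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

On an arithmetic surface, a Hermitian line bundle of degree zero on the generic fiber has non-positive self-intersection. This is the Hodge index theorem of Faltings \cite{Fa} and Hriljac \cite{Hr}. Moriwaki \cite{Mo1} carried it to arithmetic varieties of any dimension. Yuan and Zhang \cite{YZ1, YZ2} carried it to adelic line bundles, and deduced a rigidity theorem for preperiodic points. Their application rests on the case of equality, which cannot be reached by approximation and takes up most of their proof.

This paper gives a shorter proof of the whole theorem of Yuan and Zhang. The main point is that the case of equality can be extracted from the inequality, by applying the inequality twice and adding the results. This needs less positivity than the original argument. The weaker hypothesis survives a resolution of singularities, so all the work can be done on smooth varieties.

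\subsection{Arithmetic Hodge index theorem}

We use adelic line bundles in the sense of \cite{Zh2}, with the positivity notions of \cite{YZ1}. Further conventions are in \S\ref{terminology}.

\begin{defn}
An adelic line bundle $\ol L$ on a projective variety $X$ over a number field is called
\begin{enumerate}[(1)]
\item \emph{nef}, if its metric can be approximated uniformly by metrics coming from nef Hermitian $\QQ$-line bundles on integral models;
\item \emph{integrable}, if $\ol L=\ol L'-\ol L''$ with $\ol L'$ and $\ol L''$ nef;
\item \emph{ample}, if it is nef, $L$ is ample, and $\ol L^{\dim Y+1}\cdot Y>0$ for all closed subvarieties $Y\subset X$.
\end{enumerate}
A second adelic line bundle $\ol M$ is \emph{$\ol L$-bounded} if $m\ol L\pm \ol M$ are both nef for some integer $m>0$.
\end{defn}

\begin{thm}\label{hodge}
Consider a normal, geometrically connected projective variety $\pi:X\to\Spec K$ of dimension $n\geq1$ over a number field. Suppose that $\ol M$ is integrable, that $\ol L_1,\dots,\ol L_{n-1}$ are nef with big underlying bundles, and that $M\cdot L_1\cdots L_{n-1}=0$.
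\begin{enumerate}[(1)]
\item We have
$$\ol M^2\cdot \ol L_1\cdots \ol L_{n-1}\leq 0.$$
\item Suppose in addition that $\ol M$ is $\ol L_i$-bounded for all $i$ and, if $n\geq2$, that $\ol L_i^{n+1}>0$ for at least one $i$. Then equality holds in (1) exactly when $r\ol M=\pi^*\ol M_0$ for an integer $r>0$ and an adelic line bundle $\ol M_0$ on $\Spec K$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.3]{YZ1}, where part (2) is proved when every $\ol L_i$ is ample. The examples following that theorem show that neither hypothesis in (2) can be omitted.

The proof is shorter than that of \cite{YZ1} in four places.
\begin{enumerate}[(1)]
\item One computation, Proposition \ref{key}, does the work of the two variational lemmas and of the argument on the generic fiber. The positive lower bound for the heights of an ample adelic line bundle \cite[Lemma 2.3]{YZ1} is no longer needed.
\item There is no separate vertical case. We do not use a local index theorem, vertically factorial models, or push-forwards of metrics. What remains of that case is a few lines on curves, using Riemann--Roch.
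\item The theorems of Bertini and Lefschetz are needed only for smooth varieties.
\item The inequality is proved by restriction to a hypersurface, without changing the metric of $\ol M$. Lemma \ref{slice} replaces the elliptic equation, Aleksandrov's inequality and Moriwaki's arithmetic Bertini theorem.
\end{enumerate}
Beyond the formalism of intersection numbers, we quote two arithmetic results: the theorem of Faltings and Hriljac, and Zhang's theorem on small sections. The earlier proofs rest on both as well. They are stated in Appendix \ref{classical}, together with the facts we take from complex and algebraic geometry.

\subsection{Related work}

The strategy for part (1) is not new. Zhang \cite[\S1]{Zh3} recently obtained the inequality for equal $\ol L_i$ by restriction to hypersurfaces. He takes the sections given by the arithmetic Demailly approximation of Qu and Yin \cite{QY}, and perturbs them by roots of unity; see also Wilms \cite{Wi}. Lemma \ref{slice} is a weak form of their results. Its proof borrows the rounding and compactness steps from \cite{QY}, the roots of unity are used as in \cite{Zh3}, and the random sections as in \cite{SZ}. What we add is that whole fibers in the divisor do no harm, since they contribute with the right sign. One congruence then replaces the counting theorems of Charles \cite{Ch} on which \cite{QY} depends.

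For part (2), the proofs known to us are those of \cite{YZ1, YZ2} and their adaptations, such as \cite{Ca}. We keep two ideas of Yuan and Zhang. One is to apply the Cauchy--Schwarz inequality with $\ol L+\ol M$ and $\ol L-\ol M$ and subtract, which they trace to B{\l}ocki \cite{Bl}. The other is to pass to a hypersurface once the intersections with vertical classes vanish. Testing the constancy of a metric on curves is also familiar; see \cite{Ca, Sh}. The main new step is \eqref{sum}, together with the reduction to smooth varieties that it permits. Equality in arithmetic inequalities for nef and big divisors on models was studied by Ikoma \cite{Ik}, by means of arithmetic volumes.

\section{Arithmetic Hodge index theorem}

This section proves Theorem \ref{hodge}. We treat curves first, and then each part of the theorem by induction on $n$.

\subsection{Terminology and first reductions}\label{terminology}

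An \emph{integral model} of $X$ is an integral scheme $\CX$, flat and projective over $O_K$, with generic fiber $X$. A Hermitian line bundle $\CLL$ on $\CX$ is \emph{nef} if its metric is smooth and semipositive and $\CLL^{\dim\CY}\cdot\CY\geq0$ for all closed subvarieties $\CY\subset\CX$. In a uniform approximation, the underlying bundle on $X$ is fixed, and so are the metrics outside a finite set of places. We allow rational coefficients throughout.

\subsubsection*{Intersection numbers}

A product of $n$ bundles without bars is a geometric intersection number. A product of $n+1$ bundles with bars is an arithmetic one, divided by $[K:\QQ]$. We recall the basic properties from \cite{Zh1, Zh2, Mo2}. Nefness is preserved by sums, pull-backs and finite extensions of $K$. Intersection numbers of integrable bundles are symmetric and multilinear, and are unchanged by birational pull-backs and finite extensions of $K$. On nef bundles they are non-negative and continuous under uniform approximation. For $\ol N$ on $\Spec K$,
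\begin{equation}\label{constant}
\pi^*\ol N\cdot\ol N_1\cdots\ol N_n=\wh\deg(\ol N)\ N_1\cdots N_n .
\end{equation}
This already shows that $r\ol M=\pi^*\ol M_0$ implies equality in Theorem \ref{hodge}.

Integrable bundles $\ol N_1,\dots,\ol N_n$ define a signed measure $\mu_v=c_1(\ol N_1)_v\cdots c_1(\ol N_n)_v$ on the analytic space $X_v^\an$ at each place $v$. For a nonzero section $s$ of an integrable bundle $\ol N_0$, we have the induction formula \cite[Theorems 1.4 and 4.1]{CT}
\begin{equation}\label{induction}
\ol N_0\cdot\ol N_1\cdots\ol N_n=\ol N_1\cdots\ol N_n\cdot\div(s)
-\sum_v\frac{[K_v:\QQ_v]}{[K:\QQ]}\int_{X_v^\an}\log\|s\|_v\,d\mu_v .
\end{equation}
If all the bundles come from one model, the finite places contribute the intersection with the vertical part of the divisor of $s$ on that model.

A model function on $X_v^\an$ (a smooth function, if $v$ is archimedean) defines an integrable metric on $\CO_X$ that is trivial away from $v$. Such functions are dense among the continuous ones; see \cite[Theorem 7.12]{Gu} and \cite[Lemma 3.5]{Yu}. Hence \eqref{induction} with $s=1$ gives
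\begin{equation}\label{vanishing}
\begin{gathered}
\ol V\cdot\ol N_1\cdots\ol N_n=0\ \text{ for all integrable $\ol V$ with $V=\CO_X$}\\
\Longrightarrow\quad \mu_v=0\ \text{ for all $v$.}
\end{gathered}
\end{equation}

We use the Cauchy--Schwarz inequality only in the following form: an isotropic vector of a semi-definite quadratic form is orthogonal to every vector.

\subsubsection*{Reducing to the smooth case}

Call $\ol M$ \emph{constant} if it is a pull-back from $\Spec K$. This means that $M\simeq\CO_X$ and that each of the bounded continuous functions $\phi_v=-\log\|1\|_v$ is constant. Since $X(\ol K)$ is dense in $X(\ol K_v)$, it is enough to check $\phi_v(x)=\phi_v(y)$ for rational points $x,y$, provided this is done over every finite extension of $K$.

Let $K'/K$ be finite and let $X'\to X_{K'}$ be a resolution of singularities. The hypotheses of Theorem \ref{hodge} and the intersection numbers pull back to $X'$. The map $\Pic(X)\to\Pic(X')$ is injective, because $X$ is normal, projective and geometrically connected. The map $X'\to X$ is surjective. So $r\ol M$ is constant whenever its pull-back is.

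\emph{From now on, $X$ is smooth and $K$ is totally imaginary, and we enlarge $K$ whenever convenient.}

\subsection{Case of curves}\label{curves}

Let $n=1$. Approximate $\ol M$ by Hermitian $\QQ$-line bundles, and pull these back to regular models. In the limit, Theorem \ref{FH} gives
$$\ol M^2\leq-2\,\wh h(M)\leq0.$$

Suppose that $\ol M^2=0$. Then $M$ is torsion, so after passing to a multiple we have $M=\CO_X$. The intersection form is negative semi-definite on integrable bundles of degree zero. By Cauchy--Schwarz and \eqref{vanishing}, $c_1(\ol M)_v=0$ for all $v$. For a nonzero rational function $f$, the Poincar\'e--Lelong formula therefore gives
$$
\phi_v(\div f):=\sum_{z\in X(\ol K_v)}\ord_z(f)\,\phi_v(z)=\int_{X_v^\an}\log|f|_v\ c_1(\ol M)_v=0 .
$$
(The middle equality is the local form \cite[Theorem 4.1]{CT} of \eqref{induction}, applied in both orders to the section $1$ of $\ol M$ and the section $f$ of the trivially metrized bundle.)

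Let $x,y\in X(K)$, and let $g$ be the genus. By Riemann--Roch, for every $k\geq1$ the divisor $k(x-y)+gx$ is linearly equivalent to an effective divisor $E_k$ of degree $g$. Thus
$$
k\,|\phi_v(x)-\phi_v(y)|=|\phi_v(E_k)-g\,\phi_v(x)|\leq 2g\sup|\phi_v| .
$$
Letting $k\to\infty$ gives $\phi_v(x)=\phi_v(y)$, so $\ol M$ is constant. This last step is the classical uniqueness argument for N\'eron's local symbol \cite{Ne}.

\subsection{Inequality in the general case}

Let $n\geq2$, and assume Theorem \ref{hodge} (1) in dimension $n-1$.

Call a Hermitian line bundle $\CLL$ on a model $\CX$ \emph{positive} if it is nef, $\CL$ is ample on $\CX$, and its curvature is strictly positive. Every model has one, namely $\CO(1)$ with the Fubini--Study metric for a projective embedding. The sum of a positive bundle and a nef bundle is positive. At an archimedean place $v$, we identify $K_v$ with $\CC$ and write $X_v=X(K_v)$.

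\subsubsection*{Choice of hypersurfaces}

\begin{lem}\label{slice}
Let $\CLL$ be positive on $\CX$, and put $dV=c_1(\CLL)^n$. For all large $m$, there are a finite extension $K_m/K$ and a section $s_m$ of $m\CL$ on $\CX_{O_{K_m}}$ such that:
\begin{enumerate}[(1)]
\item $\div(s_m)$ is the closure of a smooth, geometrically connected hypersurface $Y_m\subset X_{K_m}$, plus a non-negative combination of whole fibers;
\item $\int_{X_w}\big|\log\|s_m\|_w\big|\,dV=o(m)$, uniformly in the archimedean places $w$ of $K_m$.
\end{enumerate}
\end{lem}

\begin{proof}
We choose a complex section with the right size, and round it to an integral one.

Let $v$ be an archimedean place of $K$. Take an orthonormal basis $(e_j)$ of $H^0(X_v,mL)$ and independent standard complex Gaussian variables $\gamma_j$, and put $u=m^{-n/2}\sum\gamma_je_j$. For each $x$, the variable $\|u(x)\|^2$ has the law of $|\gamma_1|^2\,m^{-n}\sum\|e_j(x)\|^2$. By Theorem \ref{analysis} (1), the expectation of $\big|\log\|u(x)\|\big|$ is bounded independently of $x$ and $m$. By Fubini's theorem, some value $u_v$ of $u$ satisfies $\int\big|\log\|u_v\|\big|\,dV=O(1)$. In particular,
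\begin{equation}\label{size}
2/m\leq\|u_v\|\leq m/2\quad\text{outside a set of volume } O(1/\log m).
\end{equation}

Fix an integer $D>0$ such that the fibers of $\CX$ over primes not dividing $D$ are geometrically integral. The remaining fibers have finitely many components; pick a closed point on each. As $\CL$ is ample, for large $m$ some $t_0\in H^0(\CX,m\CL)$ vanishes at none of these points. Let $t_1,\dots,t_N$ be a basis of $H^0(\CX,m\CL)$ as in Theorem \ref{NM}. Since $N=O(m^n)$,
$$R:=1+2D\sum_{j=1}^N\|t_j\|_{\sup}=e^{o(m)}.$$
In the space $H^0(\CX,m\CL)\otimes_\ZZ\RR=\bigoplus_{v|\infty}H^0(X_v,mL)$, write
$$(mR\,u_v)_v=t_0+D\sum_{j=1}^N x_jt_j,\qquad x_j\in\RR.$$
For roots of unity $\zeta_1,\dots,\zeta_N$, set $K_m=K(\zeta_1,\dots,\zeta_N)$ and
$$s_m=t_0+D\sum_{j=1}^N(\lfloor x_j\rfloor+\zeta_j)\,t_j .$$

The $t_j$ span $H^0(X,mL)$, and tuples of roots of unity are Zariski dense in affine space. By Bertini's theorem, we can choose the $\zeta_j$ so that $s_m$ cuts out a smooth, geometrically connected hypersurface on the generic fiber. As $s_m\equiv t_0$ modulo $D$, its divisor has no component above a prime dividing $D$. Any other vertical component is a whole fiber. This proves (1).

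Now fix $v$, and for each $m$ take any place $w$ of $K_m$ above $v$. Since $|\zeta_j|_w=1$, we have $\|s_m-mR\,u_v\|_w\leq R$ everywhere on $X_w=X_v$. Hence $R\leq\|s_m\|_w\leq m^2R$ wherever the bounds in \eqref{size} hold. So the functions $\psi_m=\frac1m\log\|s_m\|_w$ tend to $0$ in measure. They are $c_1(\CLL)$-plurisubharmonic. By Theorem \ref{analysis} (2), every subsequence has a further subsequence along which $\psi_m-\sup\psi_m$ converges in $L^1$, and thus in measure. Along it the constants $\sup\psi_m$ must converge too, so $\psi_m$ converges in $L^1$, necessarily to $0$. This proves (2).
\end{proof}

\subsubsection*{The induction step}

We first pass to models, as in \cite{YZ1}. By continuity, we may assume that $\ol M$ and the $\ol L_i$ come from Hermitian $\QQ$-line bundles on a single model $\CX$, the latter being nef. Let $\ol H$ come from a positive bundle on $\CX$. For rational $\epsilon>0$, define $\delta\in\QQ$ by
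$$(M+\delta H)\cdot(L_1+\epsilon H)\cdots(L_{n-1}+\epsilon H)=0.$$
Since the $L_i$ are nef and big, $H\cdot L_1\cdots L_{n-1}>0$, so $\delta\to0$ as $\epsilon\to0$. It is therefore enough to treat $\ol M+\delta\ol H$ and the $\ol L_i+\epsilon\ol H$. After clearing denominators, we may assume that every $\ol L_i$ comes from a positive bundle on $\CX$.

Put $\ol T=\ol L_1\cdots\ol L_{n-2}$ and $T=L_1\cdots L_{n-2}$. Apply Lemma \ref{slice} to the model of $\ol L_{n-1}$, and use $s_m$ in \eqref{induction}. The archimedean measures are fixed smooth forms, and their weights add up to $1$. We obtain
$$
m\ \ol M^2\cdot\ol T\cdot\ol L_{n-1}=\ol M^2\cdot\ol T\cdot Y_m+b_m\,M^2\cdot T+o(m),
$$
where $b_m\geq0$ accounts for the fibers. Since $M\cdot T\cdot Y_m=0$, the first term on the right is non-positive by induction. The second is non-positive by Theorem \ref{geometry} (1). Dividing by $m$ and letting $m\to\infty$ proves Theorem \ref{hodge} (1).

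\subsection{Equality in the general case}

Let $n\geq2$. We draw two formal consequences from the inequality, and then restrict to a hypersurface.

\subsubsection*{Consequences of the inequality}

\begin{lem}\label{positive}
Let $\ol A_0,\dots,\ol A_n$ be nef with big underlying bundles. If $\ol A_0^{n+1}>0$, then $\ol A_0\cdot\ol A_1\cdots\ol A_n>0$.
\end{lem}

\begin{proof}
Suppose that the product is zero. Put $\ol S=\ol A_2\cdots\ol A_n$, and choose $\lambda\in\QQ$ with $(A_0-\lambda A_1)\cdot A_2\cdots A_n=0$. By Theorem \ref{hodge} (1),
$$\ol A_0^2\cdot\ol S+\lambda^2\,\ol A_1^2\cdot\ol S=(\ol A_0-\lambda\ol A_1)^2\cdot\ol S\leq0.$$
Both terms on the left are non-negative, so $\ol A_0^2\cdot\ol S=0$. Thus the product stays zero when $\ol A_1$ is replaced by $\ol A_0$. Replacing $\ol A_2,\dots,\ol A_n$ in turn gives $\ol A_0^{n+1}=0$, a contradiction.
\end{proof}

Call $(\ol L_1,\dots,\ol L_{n-1})$ \emph{extremal for $\ol M$} if all the hypotheses of Theorem \ref{hodge} hold, including those of part (2), and $\ol M^2\cdot\ol L_1\cdots\ol L_{n-1}=0$.

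\begin{prop}\label{key}
If $(\ol L_1,\dots,\ol L_{n-1})$ is extremal for $\ol M$, then every integrable $\ol N$ satisfies
$$
M\cdot L_1\cdots L_{n-2}\cdot N=0,\qquad
\ol M^2\cdot\ol L_1\cdots\ol L_{n-2}\cdot\ol N=0 .
$$
\end{prop}

\begin{proof}
Put $\ol T=\ol L_1\cdots\ol L_{n-2}$ and $T=L_1\cdots L_{n-2}$. Let $\ol L$ be a multiple of $\ol L_{n-1}$ so large that $\ol L\pm\ol M$ are nef and $L\pm M$ are big. Set
$$a=-\frac{M^2\cdot T}{L^2\cdot T}.$$
Since $M\cdot L\cdot T=0$, we have $(M\pm aL)\cdot(L\pm M)\cdot T=0$, with the same sign in both factors. So Theorem \ref{hodge} (1) gives the two inequalities
\begin{equation}\label{two}
(\ol M\pm a\ol L)^2\cdot(\ol L\pm\ol M)\cdot\ol T\leq0 .
\end{equation}
Their average is
\begin{equation}\label{sum}
(1+2a)\ \ol M^2\cdot\ol L\cdot\ol T+a^2\ \ol L^3\cdot\ol T\leq0 .
\end{equation}
The first term is zero by assumption, and $\ol L^3\cdot\ol T>0$ by Lemma \ref{positive}. Hence $a=0$, and both inequalities in \eqref{two} are equalities. That is,
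\begin{equation}\label{isotropic}
M^2\cdot T=0,\qquad \ol M^2\cdot(\ol L\pm\ol M)\cdot\ol T=0 .
\end{equation}

Let $W$ be the $\QQ$-vector space of integrable $\ol N$ with $N\cdot L\cdot T=0$. It contains $\ol M$. The assertions hold for $\ol N=\ol L$, which spans a complement of $W$, so we need only consider $\ol N\in W$.

The form $N^2\cdot T$ is negative semi-definite on $W$ by Theorem \ref{geometry} (1). By \eqref{isotropic} and Cauchy--Schwarz, $M\cdot N\cdot T=0$ on $W$. This is the first assertion. It also shows that $N\cdot(L\pm M)\cdot T=0$ on $W$. By Theorem \ref{hodge} (1), the two forms $\ol N^2\cdot(\ol L\pm\ol M)\cdot\ol T$ are then negative semi-definite on $W$. Using \eqref{isotropic} and Cauchy--Schwarz again, we get
$$\ol M\cdot\ol N\cdot(\ol L\pm\ol M)\cdot\ol T=0 .$$
The difference of these two equations is the second assertion.
\end{proof}

\subsubsection*{The induction step}

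Assume Theorem \ref{hodge} (2) in dimension $n-1$, and let $(\ol L_1,\dots,\ol L_{n-1})$ be extremal for $\ol M$. We must show that a positive multiple of $\ol M$ is constant.

Write $\ol M=\ol M'-\ol M''$ with $\ol M'$ and $\ol M''$ nef, and put
$$\ol A=\ol M'+\ol M''+\ol H+\pi^*\ol B .$$
Here $\ol H$ comes from a positive bundle on a model, and $\ol B$ is a Hermitian line bundle of positive degree on $\Spec O_K$. Then $\ol M$ is $\ol A$-bounded, and $\ol A$ is ample by \eqref{constant}.

By Proposition \ref{key}, an extremal tuple remains extremal when any one of its members is replaced by $\ol A$. So $(\ol A,\dots,\ol A)$ is extremal. One more application of the proposition gives
\begin{equation}\label{all}
M\cdot A^{n-2}\cdot N=0,\qquad \ol M^2\cdot\ol A^{n-2}\cdot\ol N=0
\end{equation}
for all integrable $\ol N$.

Let $Y\in|mA|$ be any smooth hypersurface. By \eqref{all} and \eqref{vanishing}, the measures $c_1(\ol M)_v^2\,c_1(\ol A)_v^{n-2}$ are all zero. Therefore \eqref{induction} gives
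$$\ol M^2\cdot\ol A^{n-2}\cdot Y=m\ \ol M^2\cdot\ol A^{n-1}=0 .$$
Also $M\cdot A^{n-2}\cdot Y=0$, and ampleness and boundedness restrict to $Y$. By induction, \emph{a positive multiple of $\ol M|_Y$ is constant}.

Taking $N=A$ and $N=M$ in \eqref{all}, we see from Theorem \ref{geometry} (2) that a positive multiple of $M$ lies in $\Pic^0(X)$. Since $M|_Y$ is torsion, $M$ is torsion by Theorem \ref{geometry} (3). Passing to a multiple, we may assume that $M=\CO_X$. Each $\phi_v$ is then constant on every $Y$ as above. By Theorem \ref{geometry} (4), any two algebraic points of $X$ lie on such a $Y$, after enlarging $K$. Hence $\ol M$ is constant, and Theorem \ref{hodge} is proved. \qed

\appendix

\section{Classical results used in the proof}\label{classical}

We begin with the two arithmetic results.

\begin{thm}[\cite{Fa, Hr}]\label{FH}
Let $\CMM$ be a Hermitian line bundle on a regular integral model of a smooth, geometrically connected projective curve over $K$. If its generic fiber $M$ has degree zero, then $\CMM^2\leq-2\,\wh h(M)$. Here $\wh h$ is the N\'eron--Tate height on the Jacobian, a non-negative quadratic form that vanishes only on torsion points.
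\end{thm}

The theorem is often stated for metrics of curvature zero. Any other smooth metric lowers $\CMM^2$ by a Dirichlet integral.

\begin{thm}[{\cite[Theorem 4.2 and Corollary 4.8]{Zh1}}]\label{NM}
Let $\CX$ be an integral model with smooth generic fiber. Let $\CLL$ be nef, with $\CL$ ample and with strictly positive curvature. As $m\to\infty$, the $\ZZ$-module $H^0(\CX,m\CL)$ has a basis whose members have supremum norm at most $e^{o(m)}$.
\end{thm}

Zhang assumes that all horizontal subvarieties have positive height, and obtains a basis of norm less than $1$ for large $m$. The form above is his result for the metrics $e^{-c}\|\cdot\|$, with $c>0$ arbitrary.

Next come two facts from complex analysis.

\begin{thm}\label{analysis}
Let $Z$ be a compact connected complex manifold of dimension $n$, and let $L$ be a Hermitian line bundle on $Z$ with strictly positive curvature $\omega$.
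\begin{enumerate}[(1)]
\item \textup{(\cite{Ti, Bo})} If $(e_j)$ is an $L^2$-orthonormal basis of $H^0(Z,mL)$ for the volume form $\omega^n$, then $m^{-n}\sum_j\|e_j\|^2$ converges uniformly to a positive constant as $m\to\infty$.
\item \textup{(\cite[Proposition 8.5]{GZ})} The $\omega$-plurisubharmonic functions with supremum $0$ form a compact subset of $L^1(Z)$.
\end{enumerate}
\end{thm}

Finally, we state the theorems of Hodge, Lefschetz and Bertini in the forms used above.

\begin{thm}\label{geometry}
Let $X$ be a smooth connected projective variety of dimension $n\geq2$ over an algebraically closed field of characteristic zero. Let $N$ be a line bundle and $A$ an ample line bundle on $X$.
\begin{enumerate}[(1)]
\item If $L_1,\dots,L_{n-1}$ are nef and big and $N\cdot L_1\cdots L_{n-1}=0$, then $N^2\cdot L_1\cdots L_{n-2}\leq0$.
\item If $N\cdot A^{n-1}=N^2\cdot A^{n-2}=0$, then a positive multiple of $N$ lies in $\Pic^0(X)$.
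\item A smooth ample hypersurface $Y$ is connected, and $\Pic^0(X)\to\Pic^0(Y)$ has finite kernel.
\item For large $m$, any two given points of $X$ lie on a smooth member of $|mA|$.
\end{enumerate}
\end{thm}

For ample $L_i$, part (1) is the Hodge index theorem on a complete intersection surface, and the general case is a limit; see \cite[\S1.6]{La}. In (2), the Hodge--Riemann relations give $c_1(N)=0$ in rational cohomology. Part (3) is the Lefschetz hyperplane theorem for $H^0$ and $H^1$; see \cite[\S3.1]{La}. For (4), see \cite{KA}.

\end{document}
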